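\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\res}{res}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfLi}{\mathbf{L}^{\langle-\infty\rangle}}
\newcommand{\Li}{L^{\langle-\infty\rangle}}
\newcommand{\Lgr}[1]{\mathbf{L}^{\mathrm{gr}}_{#1}}
\newcommand{\sm}{\mathbin{\#}}
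\newcommand{\VCyc}{\mathcal{VC}\mathrm{yc}}
\newcommand{\EGF}[2]{E_{#2}(#1)}

\title{Crossed product rings, graded categories and $L$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartels and L\"uck proved that the $L$-theoretic Farrell-Jones Conjecture with
coefficients in additive $G$-categories with involution covers crossed product
rings $R\ast G$ with twisted involutions. We give a short proof based on the
$G$-grading of $R\ast G$. It needs neither weak actions nor cocycle
computations. The same argument yields the fibered version of the conjecture.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a group and let $\cala$ be an additive $G$-category with involution.
Collapsing the classifying space $\EGF{G}{\VCyc}$ for the family of virtually
cyclic subgroups to a point gives the \emph{assembly map}
\begin{equation}\label{eq:assembly}
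H_n^G\bigl(\EGF{G}{\VCyc};\bfL_{\cala}\bigr)\to
H_n^G(G/G;\bfL_{\cala})=\Li_n(\cala\rtimes G).
\end{equation}
The notation is recalled in Sections~\ref{sec:involutions}
and~\ref{sec:graded}. For the category of finitely generated free $R$-modules
with the trivial action, the target is the $L$-theory of the group ring $RG$.
This case goes back to Farrell and Jones~\cite{FJ}. General coefficients are due
to Bartels and Reich~\cite{BR}, and we use the formulation of Bartels and
L\"uck~\cite{BL}.

\begin{definition}[Farrell-Jones Conjecture]\label{def:FJC}
We say that $G$ \emph{satisfies the Farrell-Jones Conjecture}
if~\eqref{eq:assembly} is bijective for all $n\in\IZ$ and all additive
$G$-categories with involution $\cala$.
\end{definition}

A crossed product ring $R\ast_{c,\tau,w}G$ with a twisted involution (see
Section~\ref{sec:crossed}) does not obviously fit into this setting. The group
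acts on $R$ only up to inner automorphisms, and the automorphisms involved need
not commute with the involution. The main theorem of~\cite{BL}, Theorem~0.4
there, says that the conjecture applies all the same. Our purpose is to give a
short proof of it.

\begin{theorem}[Crossed products]\label{the:crossed}
Let $G$ satisfy the Farrell-Jones Conjecture. Then for every crossed product
ring with involution $R\ast_{c,\tau,w}G$ and every $n\in\IZ$ the assembly map
\[
H_n^G\bigl(\EGF{G}{\VCyc};\bfL_{R,c,\tau,w}\bigr)\to
\Li_n(R\ast_{c,\tau,w}G)
\]
is bijective.

The functor $\bfL_{R,c,\tau,w}$ from the orbit category $\Or(G)$ to spectra is
defined in~\eqref{eq:LR}. The homotopy groups of its value at $G/H$ are the
groups $\Li_n(R\ast_{c|_H,\tau|_H,w|_H}H)$, and it is weakly equivalent to the
functor used in~\cite{BL}.
\end{theorem}

The idea is as follows. The ring $S=R\ast_{c,\tau,w}G$ is graded,
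$S=\bigoplus_{g\in G}S_g$, and its involution maps $S_g$ to $S_{g^{-1}}$. Form
the category whose objects are the elements of $G$ and whose morphisms $x\to y$
are the elements of $S_{yx^{-1}}$. Right translation does not change $yx^{-1}$,
so $G$ acts strictly on this category. The involution of $S$ reverses the
arrows, so it is a strict involution commuting with the action. After adding
finite direct sums we have the required coefficient category.

In~\cite[Sections~2--8]{BL} one starts instead with a weak $G$-action on
$R$-modules and makes it strict. Two long computations with $c$, $\tau$ and $w$
then show that duality is compatible with the action, and that the resulting
homotopy colimit, with its involution, is the category of finitely generated
free $S$-modules. Lemma~\ref{lem:duality} and Lemma~\ref{lem:orbits} take the
place of these steps. Their proofs are a few lines long and use no cocycle
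identity.

For completeness we also prove the two remaining theorems from the introduction
of~\cite{BL}, Theorems~0.7 and~0.12. For a homomorphism $\phi\colon K\to G$ let
$\phi^*\VCyc$ be the family of subgroups of $K$ with virtually cyclic image.

\begin{theorem}[Fibered version]\label{the:fibered}
A group $G$ satisfies the Farrell-Jones Conjecture if and only if the assembly
map
\[
H_n^K\bigl(\EGF{K}{\phi^*\VCyc};\bfL_{\calb}\bigr)\to\Li_n(\calb\rtimes K)
\]
is bijective for all homomorphisms $\phi\colon K\to G$, all additive
$K$-categories with involution $\calb$ and all $n\in\IZ$.
\end{theorem}

\begin{theorem}[Strict coefficients]\label{the:strict}
Suppose that~\eqref{eq:assembly} is bijective for all $n\in\IZ$ whenever $\cala$
has a strict involution and a strictly associative functorial direct sum which
the involution and the action preserve strictly. Then $G$ satisfies the
Farrell-Jones Conjecture.
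\end{theorem}

The construction we use is not new. It is the smash product of Cohen and
Montgomery~\cite{CM} in the categorical form of Cibils and
Marcos~\cite[Definition~3.1]{CiM}. For a one-point $G$-set and without
involutions, Lemma~\ref{lem:duality} is their duality
theorem~\cite[Corollary~3.3]{CiM}; see also Asashiba~\cite[Section~5]{As}. The
stabilization trick of Packer and Raeburn~\cite{PR} is an analogue for operator
algebras.

There are two close precedents in the literature on assembly maps. Bartels and
Reich~\cite[Section~2]{BR} use essentially this category for the crossed
products that come from group extensions, although they treat general crossed
products, in $K$-theory, by twisting modules~\cite[Section~6]{BR}. In later work
on the $K$-theory of Hecke algebras, Bartels and L\"uck~\cite{BL23} define the
categories of Definition~\ref{def:smash} in the setting of categories with
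$G$-support. They treat induction by an argument like that of
Lemma~\ref{lem:duality}, and for discrete groups they compare Hecke categories
with additive $G$-categories. Theorem~\ref{the:graded} is a version of this
comparison with involutions. Our contribution is the observation that the smash
product carries an arbitrary twisted involution along without further data, and
the resulting proof of Theorem~\ref{the:crossed}. Versions of
Theorem~\ref{the:fibered} for strict involutions appear in~\cite{BR}
and~\cite{HPR}.

No result of~\cite{BL} enters our arguments. The bijectivity statement of
Theorem~\ref{the:crossed} and the computation of the values at orbits need only
the first four of the following sections.

\medskip
\begin{tabular}{ll}
\ref{sec:involutions}. & Categories with involution and their $L$-theory\\
\ref{sec:graded}. & Graded categories and $G$-homology theories\\
\ref{sec:duality}. & From graded categories to additive $G$-categories\\
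\ref{sec:crossed}. & Crossed product rings as graded categories\\
\ref{sec:modules}. & Comparison with module categories\\
\ref{sec:change}. & Graded categories and change of groups\\
\ref{sec:strict}. & Making an involution strict\\
\ref{sec:proofs}. & Proof of the main theorems\\
 & References
\end{tabular}

\section{Categories with involution and their $L$-theory}
\label{sec:involutions}

This section fixes notation and states what we need from $L$-theory.

A \emph{$\IZ$-category} is a small category enriched in abelian groups. Functors
between $\IZ$-categories are assumed to be additive on morphisms. An
\emph{involution} is a contravariant functor $A\mapsto A^*$,
$\varphi\mapsto\varphi^*$ with a natural isomorphism $E_A\colon A\to A^{**}$
such that $E_A^*\circ E_{A^*}=\id_{A^*}$. It is \emph{strict} if every $E_A$ is
an identity. A \emph{functor of categories with involution} is a functor $F$
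with a natural isomorphism $\theta_A\colon F(A^*)\to F(A)^*$ such that
\begin{equation}\label{eq:coherence}
\theta_{A^*}\circ F(E_A)=\theta_A^*\circ E_{F(A)}.
\end{equation}
It is \emph{strict} if every $\theta_A$ is an identity.

The \emph{additive completion} $\calc_\oplus$ of a $\IZ$-category $\calc$ has
finite tuples of objects as objects and matrices as morphisms. Concatenation is
a strictly associative functorial direct sum. An involution extends to
$\calc_\oplus$ by dualizing entries and transposing matrices. The construction
is functorial and preserves strictness.

We regard a ring with involution $S$ as a one-object $\IZ$-category with strict
involution, with $b\circ a=ba$. Then $S_\oplus$ is the usual matrix model for
the finitely generated free $S$-modules with their duality, so its $L$-groups
are those of $S$.

We use two standard properties of Ranicki's functor $\bfLi$ from additive
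categories with involution to spectra~\cite{Ra1,Ra2}. The original proofs take
the same two as input.
\begin{enumerate}[(L1)]
\item If $(F,\theta)$ is a functor of additive categories with involution and
$F$ is an equivalence of categories, then $\bfLi(F,\theta)$ is a weak
equivalence.
\item For any family of additive categories with involution $\cala_i$, the
inclusions induce a weak equivalence
$\bigvee_i\bfLi(\cala_i)\to\bfLi\bigl(\bigoplus_i\cala_i\bigr)$.
\end{enumerate}
Property (L2) is needed only for Theorem~\ref{the:fibered}. For a $\IZ$-category
with involution we put
\[
\bfL(\calc):=\bfLi(\calc_\oplus).
\]
If $\calc$ is additive, the inclusion $\calc\to\calc_\oplus$ is an equivalence,
so $\bfL(\calc)$ is naturally weakly equivalent to $\bfLi(\calc)$.

\begin{definition}[$\oplus$-equivalence]
A functor of $\IZ$-categories with involution is a \emph{$\oplus$-equivalence}
if it is fully faithful and every object of the target is isomorphic to a finite
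direct sum of objects in the image.
\end{definition}

These isomorphisms are not required to respect the involution. An example is the
inclusion $\calc\to\calc_\oplus$. If $F$ is a $\oplus$-equivalence, then
$F_\oplus$ is fully faithful and essentially surjective, so $\bfL(F)$ is a weak
equivalence by (L1).

\section{Graded categories and $G$-homology theories}
\label{sec:graded}

We attach a $G$-homology theory to every graded category. The one occurring in
the Farrell-Jones Conjecture will be a special case.

\begin{definition}[Graded category with involution]
A \emph{$G$-graded category with involution} is a $\IZ$-category with involution
$\calc$ with decompositions $\mor_{\calc}(A,B)=\bigoplus_{g\in G}\calc_g(A,B)$
such that
\[
\calc_h(B,C)\circ\calc_g(A,B)\subseteq\calc_{hg}(A,C),\qquad
\calc_g(A,B)^*\subseteq\calc_{g^{-1}}(B^*,A^*),
\]
and such that $\id_A$, $E_A$ and $E_A^{-1}$ have degree $e$, the unit of $G$.
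\end{definition}

\begin{definition}[Smash product]\label{def:smash}
For such a $\calc$ and a left $G$-set $T$, let $\calc\sm T$ be the following
$\IZ$-category with involution. Its objects are the pairs $(t,A)$ with $t\in T$
and $A\in\calc$, and
\[
\mor_{\calc\sm T}\bigl((s,A),(t,B)\bigr):=
\bigoplus_{g\in G,\;gs=t}\calc_g(A,B)\;\subseteq\;\mor_{\calc}(A,B).
\]
Put $(t,A)^*=(t,A^*)$. Composition, duals of morphisms and $E$ are those of
$\calc$.
\end{definition}

The conditions on degrees ensure that these operations are defined, and the
axioms are inherited from $\calc$. A $G$-map $f\colon T\to T'$ induces a strict
functor which sends $(t,A)$ to $(f(t),A)$ and is the inclusion on morphisms.
Hence we have a functor
\[
\Lgr{\calc}\colon\Or(G)\to\mathrm{Spectra},\qquad
G/H\mapsto\bfL(\calc\sm G/H).
\]
Its value at $G/G$ is $\bfL(\calc)$.

For any functor $\bfE$ from $\Or(G)$ to spectra, the groups
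\[
H_n^G(X;\bfE):=\pi_n\bigl(\map_G(-,X)_+\wedge_{\Or(G)}\bfE\bigr)
\]
form a homology theory on $G$-$CW$-complexes. It satisfies the disjoint union
axiom, and $H_n^G(G/H;\bfE)=\pi_n(\bfE(G/H))$. A \emph{weak equivalence}
$\bfE\to\bfE'$ is a natural transformation which is a weak equivalence at each
orbit. It induces isomorphisms $H_n^G(X;\bfE)\to H_n^G(X;\bfE')$, natural in
$X$. For all this see~\cite[Section~4]{DL}. Thus functors connected by a chain
of weak equivalences have isomorphic assembly maps.

\begin{definition}[$G$-category with involution]
A \emph{$G$-category with involution} is a $\IZ$-category with involution
$\cala$ with strict functors $\rho_g\colon\cala\to\cala$ for $g\in G$ such that
$\rho_e=\id$ and $\rho_{gh}=\rho_h\circ\rho_g$. A functor $(F,\theta)$ between
two of them is \emph{equivariant} if $F\rho_g=\rho_gF$ and
$\theta_{\rho_gA}=\rho_g(\theta_A)$ for all $g$ and $A$.
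\end{definition}

If $\cala$ is additive, this is the notion of~\cite[Definition~4.22]{BL} which
is meant in Definition~\ref{def:FJC}.

The $G$-graded category with involution $\cala\rtimes G$ has the objects of
$\cala$, with the same duals. Its morphisms $A\to B$ of degree $g$ are the
symbols $g\cdot\varphi$ for $\varphi\in\mor_{\cala}(A,\rho_gB)$. One sets
\begin{equation}\label{eq:skew}
(h\cdot\psi)\circ(g\cdot\varphi)=hg\cdot\bigl(\rho_g(\psi)\circ\varphi\bigr),
\qquad
(g\cdot\varphi)^*=g^{-1}\cdot\rho_{g^{-1}}(\varphi^*),
\end{equation}
and uses $e\cdot E_A$ as the isomorphism $A\to A^{**}$. This is an involution:
both $\bigl((h\cdot\psi)\circ(g\cdot\varphi)\bigr)^*$ and
$(g\cdot\varphi)^*\circ(h\cdot\psi)^*$ equal
\[
(hg)^{-1}\cdot\bigl(\rho_{(hg)^{-1}}(\varphi^*)\circ\rho_{h^{-1}}(\psi^*)\bigr),
\]
and $e\cdot E$ is natural because $(g\cdot\varphi)^{**}=g\cdot\varphi^{**}$ and
$\rho_g(E_B)=E_{\rho_gB}$. We put
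\[
\bfL_{\cala}:=\Lgr{\cala\rtimes G}.
\]
In~\cite{BL} the category $\cala\rtimes G$ is written $\int_G\cala$, and
$(\cala\rtimes G)\sm G/H$ is, by definition, what is called there the homotopy
colimit of $\cala$ over the transport groupoid of $G/H$. So this is the functor
which appears in the conjecture.

\begin{lemma}\label{lem:invariance}
An equivariant $\oplus$-equivalence $(F,\theta)\colon\cala\to\calb$ of
$G$-categories with involution induces a weak equivalence
$\bfL_{\cala}\to\bfL_{\calb}$.
\end{lemma}

\begin{proof}
For a $G$-set $T$ define $(\cala\rtimes G)\sm T\to(\calb\rtimes G)\sm T$ by
$(t,A)\mapsto(t,FA)$ and $g\cdot\varphi\mapsto g\cdot F(\varphi)$. The
isomorphisms $e\cdot\theta_A$ satisfy~\eqref{eq:coherence}. Their naturality
with respect to $g\cdot\varphi$ is the image under $\rho_{g^{-1}}$ of the
equation $\theta_A\circ F(\varphi^*)=F(\varphi)^*\circ\theta_{\rho_gB}$. So we
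have a functor of categories with involution, natural in $T$. It is bijective on
each summand $\mor_{\cala}(A,\rho_gB)$, hence fully faithful. If $B\in\calb$ is
a direct sum of objects $FA_i$, then $(t,B)$ is a direct sum of the $(t,FA_i)$,
by structure maps of degree $e$. Hence the functor is a $\oplus$-equivalence.
\end{proof}

\section{From graded categories to additive $G$-categories}
\label{sec:duality}

Let $\calc$ be a $G$-graded category with involution, and regard $G$ as a left
$G$-set. In $\calc\sm G$ the morphisms $(x,A)\to(y,B)$ are the elements of
$\calc_{yx^{-1}}(A,B)$. The right translations of $G$ are $G$-maps. They induce
the strict functors
\[
\rho_g(x,A)=(xg,A),\qquad\rho_g(\varphi)=\varphi,
\]
which make $\calc\sm G$ a $G$-category with involution. Consequently
$(\calc\sm G)_\oplus$ is an additive $G$-category with involution.

\begin{lemma}[Duality]\label{lem:duality}
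For every $G$-set $T$ there is a strict functor
\[
J_T\colon\calc\sm T\to\bigl((\calc\sm G)\rtimes G\bigr)\sm T
\]
which is natural in $T$ and is an equivalence of categories.
\end{lemma}

\begin{proof}
The objects of the target are triples $(t,x,A)$ with $t\in T$, $x\in G$ and
$A\in\calc$. By definition its morphism groups are
\[
\mor\bigl((s,x,A),(t,y,B)\bigr)=
\bigoplus_{g\in G,\;gs=t}g\cdot\calc_{ygx^{-1}}(A,B).
\]
Since $\rho_g(\varphi)=\varphi$, the formulas~\eqref{eq:skew} become
\[
(h\cdot\psi)\circ(g\cdot\varphi)=hg\cdot(\psi\circ\varphi),\qquad
(g\cdot\varphi)^*=g^{-1}\cdot\varphi^*.
\]
Put $J_T(t,A)=(t,e,A)$, and $J_T(\varphi)=g\cdot\varphi$ for $\varphi$ of degree
$g$. The two displays, read for $x=y=e$, say that $J_T$ is a fully faithful
strict functor. It is essentially surjective because
$x\cdot\id_A\colon(t,x,A)\to(xt,e,A)$ is an isomorphism, with inverse
$x^{-1}\cdot\id_A$. It is natural because $G$-maps change only the
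coordinate~$t$.
\end{proof}

\begin{theorem}[Graded coefficients]\label{the:graded}
For every $G$-graded category with involution $\calc$ there are weak
equivalences
\[
\Lgr{\calc}\to\bfL_{\calc\sm G}\to\bfL_{(\calc\sm G)_\oplus}.
\]
In particular, if $G$ satisfies the Farrell-Jones Conjecture, then the assembly
map $H_n^G\bigl(\EGF{G}{\VCyc};\Lgr{\calc}\bigr)\to\pi_n(\bfL(\calc))$ is
bijective for all $n\in\IZ$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:duality} gives the first map. Lemma~\ref{lem:invariance}, applied
to the inclusion $\calc\sm G\to(\calc\sm G)_\oplus$, gives the second. So the
assembly map in question is isomorphic to~\eqref{eq:assembly} for
$\cala=(\calc\sm G)_\oplus$.
\end{proof}

\section{Crossed product rings as graded categories}
\label{sec:crossed}

Let $R$ be a ring with involution $r\mapsto\overline r$. Consider maps
$c\colon G\to\aut(R)$, $\tau\colon G\times G\to R^\times$ and $w\colon G\to R$.
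On the free left $R$-module $S$ with basis $\{u_g\mid g\in G\}$ put
\begin{equation}\label{eq:crossed}
(ru_g)(r'u_h)=r\,c_g(r')\,\tau(g,h)\,u_{gh},\qquad
\overline{ru_g}=w(g)\,c_{g^{-1}}(\overline r)\,u_{g^{-1}}.
\end{equation}
If these formulas make $S$ a ring with involution, with unit $u_e$ and with
$R=Ru_e$ as a subring with involution, then $S$ is called the \emph{crossed
product ring with involution} $R\ast_{c,\tau,w}G$. In~\cite[Section~4]{BL} this
requirement is spelled out as a list of identities in $c$, $\tau$ and $w$, which
we will not need.

Put $S_g=Ru_g$. By~\eqref{eq:crossed} we have $S_hS_g\subseteq S_{hg}$ and
$\overline{S_g}\subseteq S_{g^{-1}}$. Thus $S$ is a $G$-graded category with
involution with one object, and we can define
\begin{equation}\label{eq:LR}
\bfL_{R,c,\tau,w}:=\Lgr{S}.
\end{equation}
For a subgroup $H\subseteq G$ the subring $S_H=\bigoplus_{h\in H}S_h$ is the
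crossed product with involution $R\ast_{c|_H,\tau|_H,w|_H}H$. We identify the
objects of $S\sm T$ with the points of $T$.

\begin{lemma}\label{lem:orbits}
The endomorphism ring of $eH$ in $S\sm G/H$ is $S_H$, and the inclusion
$S_H\to S\sm G/H$ is a strict functor and an equivalence of categories. Hence
\[
\pi_n\bigl(\bfL_{R,c,\tau,w}(G/H)\bigr)\cong\Li_n(S_H).
\]
\end{lemma}

\begin{proof}
By Definition~\ref{def:smash} the inclusion is strict and fully faithful. The
products $u_gu_{g^{-1}}$ and $u_{g^{-1}}u_g$ lie in $R^\times$, so $u_g$ is a
unit of $S$ with inverse in $S_{g^{-1}}$. It is therefore an isomorphism
$eH\to gH$, and the inclusion is essentially surjective. Now apply (L1).
\end{proof}

For $S=RG$ with the standard involution, $S\sm G/H$ is the $R$-linearized
transport groupoid of $G/H$. In this case~\eqref{eq:LR} is the functor of Davis
and L\"uck~\cite[Section~2]{DL}.

\section{Comparison with module categories}
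\label{sec:modules}

Here we check that~\eqref{eq:LR} gives the same assembly map as the construction
of~\cite{BL}. This proves the last clause of Theorem~\ref{the:crossed} and is
used nowhere else.

The functor in~\cite{BL} is $\bfL_{\calm}$ for the following additive
$G$-category with involution $\calm$; see~\cite[Sections~3, 4 and~8]{BL}.
Objects are pairs $(P,x)$ of a finitely generated free left $R$-module and an
element of $G$. Morphisms $(P,x)\to(Q,y)$ are $R$-linear maps
$f\colon\res_{c_x}P\to\res_{c_y}Q$. The action is
\[
\rho_g(P,x)=(P,xg),\qquad
\rho_g(f)(p)=\tau(y,g)^{-1}f\bigl(\tau(x,g)p\bigr).
\]
The dual of $(P,x)$ is $(P^*,x)$, where $P^*=\hom_R(P,R)$ with
$(r\lambda)(p)=\lambda(p)\overline r$, and
$E(p)(\lambda)=\overline{\lambda(p)}$. The dual of $f$ is determined by
$t_x(f^*\lambda)=t_y(\lambda)\circ f$, where
$t_x\colon\res_{c_x}(P^*)\to(\res_{c_x}P)^*$ is the isomorphism
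\[
t_x(\lambda)(p)=c_x^{-1}(\lambda(p))\bigl(w(x)\tau(x^{-1},x)\bigr)^{-1}.
\]
In $S$ we have $c_x(r)=u_xru_x^{-1}$ and
$w(x)\tau(x^{-1},x)=\overline{u_x}\,u_x$, so
\begin{equation}\label{eq:t}
t_x(\lambda)(p)=u_x^{-1}\,\lambda(p)\,\overline{u_x^{-1}}.
\end{equation}
Note that an $R$-linear map $f\colon P\to Q$ is also a morphism
$(P,x)\to(Q,x)$. For such a morphism $\rho_g(f)=f$ and
$f^*\lambda=\lambda\circ f$.

\begin{lemma}\label{lem:modules}
There is an equivariant $\oplus$-equivalence
$(\Phi,\theta)\colon S\sm G\to\calm$. Hence there is a weak equivalence
$\bfL_{R,c,\tau,w}\to\bfL_{\calm}$.
\end{lemma}

\begin{proof}
Put $\Phi(x)=(R,x)$. For a morphism $a\colon x\to y$, that is, for
$a\in S_{yx^{-1}}$, put
\[
\Phi(a)\colon\res_{c_x}R\to\res_{c_y}R,\qquad
r\mapsto u_yu_x^{-1}\,r\,\overline a.
\]
The product has degree $e$, so it lies in $R$. The map is linear since
$u_yu_x^{-1}c_x(r)=c_y(r)u_yu_x^{-1}$, and $\Phi$ is a functor since
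$\overline{ba}=\overline a\,\overline b$. The module $\res_{c_x}R$ is free on
$1$, and $a\mapsto\Phi(a)(1)$ is a bijection $S_{yx^{-1}}\to R$. So $\Phi$ is
fully faithful. Every $(P,x)$ is a finite direct sum of copies of $(R,x)$. The
functor $\Phi$ commutes with $\rho_g$ because
\[
\tau(y,g)^{-1}u_y\cdot u_x^{-1}\tau(x,g)
=u_{yg}u_g^{-1}\cdot u_gu_{xg}^{-1}=u_{yg}u_{xg}^{-1}.
\]

Let $\theta_x\colon(R,x)\to(R^*,x)$ be the $R$-linear isomorphism
$\theta(q)(r)=r\overline q$. By the observation preceding the lemma we have
$\rho_g(\theta_x)=\theta_{xg}$, and~\eqref{eq:coherence} reduces to
$r\overline q=\overline{q\overline r}$. Formula~\eqref{eq:t} gives
$t_x(\theta q)(r)=u_x^{-1}r\cdot\overline{u_x^{-1}q}$. Therefore, for
$a\colon x\to y$,
\[
t_x\bigl(\theta(\Phi(\overline a)q)\bigr)(r)
=u_x^{-1}r\,\overline a\cdot\overline{u_y^{-1}q}
=t_y(\theta q)\bigl(\Phi(a)r\bigr).
\]
This says that $\theta_x\circ\Phi(\overline a)=\Phi(a)^*\circ\theta_y$, so
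$\theta$ is natural. Theorem~\ref{the:graded} and Lemma~\ref{lem:invariance} now
give weak equivalences $\Lgr{S}\to\bfL_{S\sm G}\to\bfL_{\calm}$.
\end{proof}

\section{Graded categories and change of groups}
\label{sec:change}

Let $\phi\colon K\to G$ be a homomorphism and let $\calc$ be a $K$-graded
category with involution. Denote by $\phi_*\calc$ the same category with the
$G$-grading
\[
(\phi_*\calc)_g(A,B)=\bigoplus_{\phi(k)=g}\calc_k(A,B).
\]
Write $\phi^*$ for the restriction of $G$-actions along $\phi$.
Definition~\ref{def:smash} gives an equality
\begin{equation}\label{eq:push}
(\phi_*\calc)\sm T=\calc\sm\phi^*T
\end{equation}
for every $G$-set $T$. The passage from orbits to $G$-$CW$-complexes is the
standard one; compare~\cite[Proposition~4.2]{BR}.

\begin{lemma}\label{lem:change}
There are isomorphisms, natural in the $G$-$CW$-complex $X$,
\[
H_n^K\bigl(\phi^*X;\Lgr{\calc}\bigr)\xrightarrow{\cong}
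H_n^G\bigl(X;\Lgr{\phi_*\calc}\bigr).
\]
\end{lemma}

\begin{proof}
Put $\bfE(U)=\bfL(\calc\sm U)$ for a $K$-set $U$. By~\eqref{eq:push} we have
$\Lgr{\phi_*\calc}=\bfE\circ\phi^*$. For a $K$-orbit $O$ the set $G\times_KO$ is
a $G$-orbit, and there is a natural $K$-map
$\eta_O\colon O\to\phi^*(G\times_KO)$. Every $K$-map $f\colon O\to\phi^*X$ is of
the form $\widehat f\circ\eta_O$ for a unique $G$-map
$\widehat f\colon G\times_KO\to X$. As $\eta$ is natural, the rule
$f\wedge z\mapsto\widehat f\wedge\bfE(\eta_O)(z)$ defines a map of spectra
\[
\map_K(-,\phi^*X)_+\wedge_{\Or(K)}\bfE\to
\map_G(-,X)_+\wedge_{\Or(G)}(\bfE\circ\phi^*),
\]
natural in $X$. On homotopy groups it is a transformation of $G$-homology
theories satisfying the disjoint union axiom. By induction over skeleta and
passage to the colimit, it suffices to treat $X=G/H$.

In that case put $U=\phi^*(G/H)$. The map is then
$\bigvee_O\bfE(O)\to\bfE(U)$, induced by the inclusions of the $K$-orbits
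$O\subseteq U$. In $\calc\sm U$ all morphisms between objects over different
orbits are zero. Sorting the entries of a tuple by orbit thus defines a strict
functor $(\calc\sm U)_\oplus\to\bigoplus_O(\calc\sm O)_\oplus$ which is an
equivalence and is compatible with the inclusions of the $(\calc\sm O)_\oplus$.
The claim follows from (L1) and (L2).
\end{proof}

\section{Making an involution strict}
\label{sec:strict}

For Theorem~\ref{the:strict} we adjoin a formal dual to each object. This
well-known device is the case of a group of order two of the construction
in~\cite[Section~3]{BL}. We verify it directly.

\begin{lemma}\label{lem:strict}
For every $G$-category with involution $\cala$ there are a $G$-category with
strict involution $\cala'$ and an equivariant $\oplus$-equivalence
$\cala'\to\cala$.
\end{lemma}

\begin{proof}
The objects of $\cala'$ are the pairs $X=(A,i)$ with $A\in\cala$ and
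$i\in\{0,1\}$. Put $F(A,0)=A$, $F(A,1)=A^*$ and
$\mor_{\cala'}(X,Y)=\mor_{\cala}(FX,FY)$. Then $F$ is a fully faithful functor
which is surjective on objects. Put $(A,i)^\dagger=(A,1-i)$, and define
$\theta_X\colon F(X^\dagger)\to(FX)^*$ by $\theta_{(A,0)}=\id_{A^*}$ and
$\theta_{(A,1)}=E_A$. Then
\begin{equation}\label{eq:theta}
\theta_{X^\dagger}=\theta_X^*\circ E_{FX}.
\end{equation}
For $i=0$ this is trivial, and for $i=1$ it is the axiom
$E_A^*\circ E_{A^*}=\id$. For $f\colon X\to Y$ put
$f^\dagger=\theta_X^{-1}\circ f^*\circ\theta_Y$. This defines a contravariant
functor for which $\theta$ is natural, and~\eqref{eq:theta} gives
\[
f^{\dagger\dagger}
=\theta_{Y^\dagger}^{-1}\circ\theta_Y^*\circ f^{**}\circ
(\theta_X^*)^{-1}\circ\theta_{X^\dagger}
=E_{FY}^{-1}\circ f^{**}\circ E_{FX}=f.
\]
So $\dagger$ is a strict involution, and~\eqref{eq:theta} is
condition~\eqref{eq:coherence} for $(F,\theta)$. Let $G$ act by
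$\rho_g(A,i)=(\rho_gA,i)$ on objects and as in $\cala$ on morphisms. Since
$\rho_g$ commutes with $*$ and $E$, it commutes with $F$, $\theta$
and~$\dagger$.
\end{proof}

\section{Proof of the main theorems}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{the:crossed}]
The assembly map is bijective by Theorem~\ref{the:graded}, applied to the graded
ring $\calc=R\ast_{c,\tau,w}G$. Lemma~\ref{lem:orbits} computes the values of
$\bfL_{R,c,\tau,w}$, and Lemma~\ref{lem:modules} compares it with the functor
of~\cite{BL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:fibered}]
For the ``if'' part take $\phi=\id_G$. Conversely, let $G$ satisfy the
conjecture, and put $\calc=\calb\rtimes K$, so that $\bfL_{\calb}=\Lgr{\calc}$.
The fixed point set of $H\subseteq K$ in $\phi^*\EGF{G}{\VCyc}$ is that of
$\phi(H)$ in $\EGF{G}{\VCyc}$. Hence $\phi^*\EGF{G}{\VCyc}$ is a model for
$\EGF{K}{\phi^*\VCyc}$. Lemma~\ref{lem:change}, applied to
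$\EGF{G}{\VCyc}\to G/G$, identifies the map in question with the assembly map of
$G$ for $\Lgr{\phi_*\calc}$. This is bijective by Theorem~\ref{the:graded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:strict}]
Let $\cala$ be any additive $G$-category with involution. By
Lemma~\ref{lem:strict} there are equivariant $\oplus$-equivalences
$\cala\leftarrow\cala'\to(\cala')_\oplus$. By Lemma~\ref{lem:invariance} the
three assembly maps are isomorphic. The involution of $(\cala')_\oplus$ is
strict, and both it and the action preserve concatenation of tuples. So the
hypothesis applies to $(\cala')_\oplus$.
\end{proof}

\begin{remark}
Each proof identifies one assembly map with another. The three theorems
therefore hold for any family of subgroups in place of $\VCyc$, and for
injectivity and surjectivity separately. Non-connective $K$-theory has the
properties corresponding to (L1) and (L2), so omitting the involutions gives the
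$K$-theoretic statements.
\end{remark}

\end{document}
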